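\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Optimal relaxation rates for Hamilton--Jacobi equations]
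{Optimal relaxation rates for degenerate viscous Hamilton--Jacobi equations with convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast solutions of uniformly convex, possibly degenerate viscous Hamilton--Jacobi equations on $\T^n$ become stationary. If $c$ is the ergodic constant, then $\|u_t+c\|_{L^\infty}$ is at most of order $t^{-1}$, $t^{-2/3}$, $t^{-1/2}(\log t)^{-1}$ and $t^{-1/2}$ for $n=1$, $n=2$, $n=3$ and $n\ge4$ respectively. All four bounds are optimal for data bounded in $C^2$. The proofs combine the nonlinear adjoint method with quantitative Sard estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the large time behavior of the viscosity solution of
\begin{equation}\label{HJ}
u_t+H(x,Du)=\tr\big(A(x)D^2u\big)\quad\text{in }\T^n\times(0,\infty),\qquad u(\cdot,0)=u_0\in C(\T^n),
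\end{equation}
where $\T^n=\R^n/\Z^n$, $H$ is uniformly convex in the gradient, and the symmetric matrix $A\ge0$ may degenerate in any way. The main theorem of Cagnetti, Gomes, Mitake and Tran \cite{CGMT} says that
\begin{equation}\label{conv}
\|u(\cdot,t)+ct-v\|_{L^\infty(\T^n)}\to0\quad\text{as }t\to\infty,
\end{equation}
where $(v,c)$ solves the ergodic problem
\begin{equation}\label{erg}
H(x,Dv)=\tr\big(A(x)D^2v\big)+c\quad\text{in }\T^n.
\end{equation}

Our aim is the optimal quantitative form of this theorem. The distance in \eqref{conv} can decay arbitrarily slowly (Remark \ref{norate}). What does have a universal rate is the error with which $u(\cdot,t)$ solves \eqref{erg}, namely
\[
\cR(t):=\|u_t+c\|_{L^\infty(\T^n\times(t,\infty))}.
\]
The proof of \eqref{conv} in \cite{CGMT} rests on a bound of order $t^{-1/4}$ for this error, for an approximation of $u$ with added viscosity $t^{-4}$ (Theorem 2.7 there). We show that the true order is
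\begin{equation}\label{rate}
\phi_n(t):=\begin{cases}
t^{-1}&\text{if }n=1,\\
t^{-2/3}&\text{if }n=2,\\
t^{-1/2}(\log t)^{-1}&\text{if }n=3,\\
t^{-1/2}&\text{if }n\ge4.
\end{cases}
\end{equation}

For first order equations, \eqref{conv} goes back to Namah and Roquejoffre \cite{NR} and Fathi \cite{F}, and was extended by Barles and Souganidis \cite{BS} and Davini and Siconolfi \cite{DS}. The uniformly parabolic case is in \cite{BS2}. Ley and Nguyen \cite{LN} treated some fully nonlinear degenerate equations, and Gomes, Mitake and Tran \cite{GMT} identified the limit $v$.

The rates for \eqref{conv} that we know of need further assumptions. For $A=0$, convergence is exponential if the Aubry set consists of finitely many hyperbolic equilibria \cite{ISM}. Chen and Zhu \cite{CZ} recently obtained the rate $1/t$ when hyperbolic periodic orbits are allowed; see \cite{WY} for an earlier example. For $A=0$ one also gets $\cR(t)\le Ct^{-1/2}$ by reparametrizing minimizing curves, and we regard this as known. We have not found an improvement of the exponent $1/4$ for degenerate diffusions, nor the sharp rates \eqref{rate} even for $A=0$.

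\subsection{Key Ideas}
The first step is the estimate $u_{tt}\le C/t$. Let $\rho$ solve the adjoint of the linearized equation, as in Evans \cite{Ev} and \cite{CGMT}. Instead of the conserved energy $\int u_t\rho\,dx$ used in \cite{CGMT}, we study $\int u_{tt}\rho\,dx$. It is monotone and obeys a Riccati inequality in an averaged sense. To prove this we need $D^2u\in L^2(\rho)$. Bounds of this kind, together with entropy estimates for $\rho$, were used for vanishing viscosity rates by Cirant and Goffi \cite{CG}, and by Qi \cite{Qi} for $A=a(x)I$. We obtain a version without logarithmic loss, for general $A$, by applying Bernstein's method to a convex function of $D^2u$ with linear growth.

The dimension enters through Sard's theorem. If $u$ still oscillates in time, then $W=u(\cdot,\tau+h)-u(\cdot,\tau)$ is almost critical along the optimal trajectories, yet takes many values on them. A trajectory can do this only by moving, so it meets many hyperplanes, and on a hyperplane $W$ has few almost critical values. The link between Sard's theorem and weak KAM theory is due to Mather \cite{Ma} and was developed by Fathi, Figalli and Rifford \cite{FFR}, for stationary first order equations. The logarithm for $n=3$ comes from Lemma \ref{plane}, a quantitative relative of results of Besicovitch and Schoenberg \cite{BeS} and Bates \cite{Ba}. Our examples follow the idea of Whitney \cite{Wh}, whose use in Lagrangian dynamics is again due to Mather \cite{Ma}.

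\subsection{Main Results}
Our hypotheses are those of \cite{CGMT}. For some $\theta,C_0>0$:
\begin{itemize}
\item[(H1)] $H\in C^2(\T^n\times\R^n)$ and $D^2_{pp}H\ge2\theta I$;
\item[(H2)] $|D_xH(x,p)|\le C_0(1+|p|^2)$;
\item[(H3)] $A\in C^2(\T^n)$ is symmetric and $A\ge0$.
\end{itemize}
In the upper bounds, $C$ denotes constants that depend only on $n,\theta,C_0$ and on upper bounds for $\|A\|_{C^2}$, $\osc u_0$ and the norms $\|H\|_{C^2(\T^n\times B_R)}$, $R>0$.

\begin{thm}[Main Theorem 1]\label{main1}
Assume {\rm(H1)--(H3)}, and let $u$ solve \eqref{HJ}. Then $u_{tt}\le C/t$ in the sense of distributions for $t>4$, and
\[
\cR(t)\le C\phi_n(t)\quad\text{for all }t\ge8.
\]
Moreover \eqref{conv} holds, and $\cR(t)=o(t^{-1/2})$ as $t\to\infty$ in every dimension.
\end{thm}

\begin{thm}[Main Theorem 2]\label{main2}
Let $A=0$ and $H(x,p)=\frac12|p|^2+\beta(x)p_1-V(x)$.

{\rm(i)} For every $n$ there is $C_n$ with the following property. For each $t\ge C_n$ there are smooth $\beta,V$ and Lipschitz $u_0$ such that
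\[
\|\beta\|_{C^2}+\|V\|_{C^2}+\|u_0\|_{L^\infty}\le C_n,\qquad \cR(t)\ge\phi_n(t)/C_n .
\]

{\rm(ii)} Let $n\ge3$, and let $\omega(t)>0$ tend to $0$ as $t\to\infty$. There are fixed $\beta,V\in C^2(\T^n)$ and Lipschitz $u_0$ such that $\limsup_{t\to\infty}\cR(t)/(\omega(t)\phi_n(t))=\infty$.
\end{thm}

Thus the worst case over a large enough bounded class of data has exactly the order $\phi_n(t)$, and it occurs without diffusion. For $n=1$ a single equation attains the rate. For $n=2$ our examples depend on $t$, and we do not know the best rate for a fixed equation. We do not treat the weakly coupled systems of \cite{CGMT}.

\medskip
Section \ref{sec2} contains the estimates valid in all dimensions and reduces Theorem \ref{main1} to the case $n\le3$, which is the subject of Section \ref{sec3}. Theorem \ref{main2} is proved in Section \ref{sec4}.

\section{Semiconcavity in Time}\label{sec2}

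\subsection{Regularizing Process and Proof of Theorem \ref{main1}}
We mollify $H$, $A$, $u_0$ and add a small multiple of $I$ to $A$. This keeps the above bounds on the data under control. So we work with smooth data and $A>0$, and no constant will depend on the regularization. The matrix $\sig=A^{1/2}$ satisfies $|D\sig|\le C$ by \cite[Theorem 5.2.3]{SV}. Hence, with Euclidean norms of matrices, for symmetric $S$,
\begin{equation}\label{sq}
|\tr(AS)|+|\tr(A_{x_k}S)|\le C|\sig S|,\qquad|\Div A|\le C|\sig|.
\end{equation}

Let $(v,c)$ be a smooth solution of \eqref{erg}. Then $|c|\le\max|H(\cdot,0)|$ and $|H(x,Dv)-c|\le C|\sig D^2v|$. At a maximum of $|Dv|^2$, the differentiated equation, (H2) and \eqref{sq} give $|\sig D^2v|^2\le C(1+|Dv|^3)$. By (H1), $|Dv|\le C$. With this Bernstein bound the usual discount approximation produces such a solution. Subtracting constants from $H$ and $u_0$, we assume $c=0$ and $\min u_0=0$. Comparison with $v$ gives $|u|\le C$. The gradient bound proved below ensures that $u$ is smooth for all times.

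\begin{thm}\label{semi}
We have $|Du|\le C$ for $t\ge1$, and $u_{tt}\le C/t$ for $t\ge4$.
\end{thm}

By Taylor's formula, for $t\ge8$ and $0<h\le t/2$,
\begin{equation}\label{taylor}
\pm u_t(x,t)\ge\frac{u(x,t\pm h)-u(x,t)}h-\frac{Ch}t .
\end{equation}
The choice $h=\sqrt t$ gives
\begin{equation}\label{half}
|u_t|\le Ct^{-1/2}\quad\text{for }t\ge8.
\end{equation}

\begin{thm}\label{low}
If $n\le3$, then $|u_t|\le C\phi_n(t)$ for $t\ge8$.
\end{thm}

We postpone the proofs of these two theorems and first deduce the main result.

\begin{proof}[Proof of Theorem \ref{main1}]
We use the standard stability and comparison results \cite{CIL}; comparison holds here when one of the two functions is Lipschitz in $x$. They show that the regularized solutions converge locally uniformly to $u$, first for Lipschitz $u_0$ and then for continuous $u_0$ by $L^\infty$ contraction. The ergodic constants converge too. So Theorems \ref{semi} and \ref{low}, \eqref{taylor} and \eqref{half} hold almost everywhere, or in distributions, for the original equation.

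Let $v$ be a uniform limit of $u(\cdot,t_k)$ with $t_k\to\infty$. By \eqref{half}, $u(\cdot,t_k+\cdot)\to v$ locally uniformly, so $v$ solves \eqref{erg}. By comparison $\omega(t)=\|u(\cdot,t)-v\|_{L^\infty}$ is nonincreasing, which proves \eqref{conv}. Finally, \eqref{taylor} with $h$ of order $\sqrt{t\,\omega(t/2)}$ gives $\cR(t)\le C\sqrt{\omega(t/2)/t}$.
\end{proof}

\subsection{Key Estimates}
Put $b=D_pH(x,Du)$ and $\cL f=f_t+b\cdot Df-\tr(AD^2f)$. Given $t_1$ and a smooth positive probability density $\rho(\cdot,t_1)$, let $\rho$ solve the adjoint equation for $t<t_1$. We write it as
\begin{equation}\label{adj}
\rho_t+\Div(V\rho)=0,\qquad V:=b+\Div A+AD\log\rho .
\end{equation}
Each $\rho(\cdot,t)$ is a positive probability density, and
\begin{equation}\label{dual}
\frac d{dt}\int_{\T^n}f\rho\,dx=\int_{\T^n}(\cL f)\rho\,dx .
\end{equation}

For a vector or matrix $\xi$, set $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\Psi(\xi)=\jb\xi-\jb\xi^{1/2}$. Direct computation gives
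\[
\Psi\ge0,\qquad\tfrac12(|\xi|-1)\le\Psi\le|\xi|,\qquad|D\Psi|\le1,\qquad D^2\Psi\ge\tfrac14\jb\xi^{-3/2}I .
\]
Let $G$ be $\Psi$ plus a fixed linear function, and suppose that $\xi(x,t)$ satisfies $|\cL\xi-F|\le C|\sig D\xi|$. The chain rule and Young's inequality yield
\begin{equation}\label{chain}
\cL G(\xi)+\tfrac18\jb\xi^{-3/2}|\sig D\xi|^2\le DG(\xi)\cdot F+C\jb\xi^{3/2}.
\end{equation}

\begin{lem}[Gradient and Hessian Bounds]\label{hess}
We have $|Du|\le C$ for $t\ge1$, and:

{\rm(i)} $\int_{\T^n}|D^2u|\,dx\le C$ for $t\ge2$;

{\rm(ii)} $\int_t^{t+1}\int_{\T^n}|D^2u|^2\rho\le C$ for $2\le t\le t_1-2$;

{\rm(iii)} $\int_2^{t_1}\int_{\T^n}|D^2u|\rho\le Ct_1+C\log\|\rho(\cdot,t_1)\|_{L^\infty}$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{Du}
\cL u_{x_k}=-H_{x_k}+\tr(A_{x_k}D^2u).
\end{equation}
By (H2), \eqref{sq} and \eqref{chain}, $\cL\Psi(Du)\le C(1+|Du|^2)$. Also $\cL u=b\cdot Du-H\ge\theta|Du|^2-C$. Hence, for a large constant $K$, the function $\Phi=\Psi(Du)+K(\sup u-u)\ge0$ satisfies $\cL\Phi\le C-\Phi^2/2$. So $\Phi\le C+2/t$, which is the gradient bound.

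Let $S=D^2u$ and $t\ge1$. Differentiating \eqref{Du} and applying \eqref{sq} to the third order terms, we find
\[
|\cL S+S(D^2_{pp}H)S|\le C(1+|S|+|\sig DS|).
\]
Take $G(S)=2\tr S+\Psi(S)$. Then $DG(S)\ge I$ as a symmetric matrix, and $|G|\le C|S|$. So \eqref{chain} gives
\begin{equation}\label{G}
\cL G(S)\le C-\theta|S|^2\le C-G(S)^2/C.
\end{equation}
Thus $G(S)\le C$ for $t\ge2$. Since $\int\tr S\,dx=0$, (i) follows.

Put $y(t)=\int G(S)\rho\,dx$ and $N(t)=(\int|S|^2\rho\,dx)^{1/2}$. By \eqref{dual} and \eqref{G}, $y'\le C-\theta N^2\le C-y^2/C$, and $y\le C_1$ on $[2,t_1]$ for a constant $C_1$. Also $y\ge-C$ on $[2,t_1-1]$, for otherwise $y$ would reach $-\infty$ before time $t_1$. This proves (ii).

Finally, $Y=C_1+1-y$ satisfies $1\le Y\le C(1+N)$, so $(\log Y)'\ge N/C-C$. By (i), $Y(t_1)\le C\|\rho(\cdot,t_1)\|_{L^\infty}$. Integration gives (iii).
\end{proof}

\subsection{The Riccati Mechanism and Proof of Theorem \ref{semi}}
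Let $f=u_t$. Then $\cL f=0$, so $\|u_t(\cdot,t)\|_{L^\infty}$ is nonincreasing, and $\cL f_t=-D^2_{pp}H\,Df\cdot Df$. Therefore $m(t)=\int u_{tt}\rho\,dx$ satisfies
\begin{equation}\label{mono}
m'(t)\le-2\theta\int_{\T^n}|Df|^2\rho\,dx .
\end{equation}

\begin{lem}\label{ricc}
If $I\subset[2,t_1-1]$ is an interval of length $\ell\le1$ and $t_1\ge4$, then $\min_Im^2\le C\ell^{-3}\osc_Im$.
\end{lem}

\begin{proof}
Take any $e>(\osc_Im)^{1/2}$ and put $\xi=Df/e$. By \eqref{mono}, $\int_I\int|\xi|^2\rho\le C$. Differentiating $\cL f=0$ in $x$ gives
\[
|\cL\xi|\le C(1+|D^2u|)|\xi|+C|\sig D\xi|.
\]
Apply \eqref{chain} with $G=\Psi$. Multiply by $\rho$ and by a cutoff in time that is supported in $I$ and equals $1$ on its middle third $I'$. Using \eqref{dual} and Lemma \ref{hess} (ii), we get
\[
\int_{I'}\int_{\T^n}\jb\xi^{-3/2}|\sig D\xi|^2\rho\le C/\ell .
\]
By the Cauchy--Schwarz inequality, $\int_{I'}\int|\sig D\xi|\rho\le C\ell^{-1/2}$. Now $u_{tt}=\tr(AD^2f)-b\cdot Df$, so $|u_{tt}|\le Ce(|\sig D\xi|+|\xi|)$. Hence $\ell\min_I|m|\le Ce\ell^{-1/2}$.
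\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
Let $t_1\ge4$ and $\mu>0$. Since $m$ is monotone, the times in $[2,t_1-1]$ at which $\mu\le m\le2\mu$ form an interval. Call its length $\ell$. If $\ell\le1$, Lemma \ref{ricc} gives $\ell^3\le C/\mu$. If $\ell>1$, we sum the lemma over unit subintervals and get $\ell\le C/\mu$. The same holds for $-m$. Summing over $\mu,2\mu,4\mu,\dots$, we obtain
\begin{equation}\label{level}
\big|\{t\in[2,t_1-1]:|m(t)|\ge\mu\}\big|\le C(\mu^{-1}+\mu^{-1/3}).
\end{equation}
If $\mu=m(t_1)>0$, the left side is $t_1-3$, and so $m(t_1)\le C/t_1$. As $\rho(\cdot,t_1)$ is arbitrary, $u_{tt}(\cdot,t_1)\le C/t_1$.
\end{proof}

By \eqref{level} and monotonicity, $|m|\le C$ on $[3,t_1-2]$. Hence \eqref{mono} also gives, for $t_1\ge5$,
\begin{equation}\label{Dut}
\int_3^{t_1-2}\int_{\T^n}|Du_t|^2\rho\le C.
\end{equation}

\section{Dimensions One, Two and Three}\label{sec3}

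\subsection{Second Differences and Proof of Theorem \ref{low}}
In this section $n\le3$, $T$ is large, and
\[
\phi=\phi_n(T),\qquad M=\|u_t(\cdot,T)\|_{L^\infty}+\phi,\qquad\varrho(h)=\sqrt{T\phi/h}+\sqrt{h\phi}.
\]
Note that $T^{-1}\le\phi\le M\le CT^{-1/2}$, and $|u_t|\le M$ for $t\ge T$.

\begin{prop}\label{second}
There is $\ep_0\ge1/C$ with the following property. If $T\ge C$, $T\phi\le h\le1/(8\phi)$, $T^{-1/10}\le\ep\le\ep_0$, $x_0\in\T^n$ and $t_1\in[5T,7T]$, then
\begin{equation}\label{sd}
\frac{u(x_0,t_1+h)-2u(x_0,t_1)+u(x_0,t_1-h)}h\le C\Big(\ep+\frac hT\Big)M+C\ep^{-5}\phi\,\varrho(h).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{low}]
We use Marchaud's dyadic summation. Fix a small $\kappa>0$. Let $h_j=2^jT\phi$, and let $N$ be the first index with $h_N>\kappa/\phi$. Put $d_\pm(h)=(u(x,6T\pm h)-u(x,6T))/h$. Then $2(d_\pm(2h)-d_\pm(h))$ is the left side of \eqref{sd} at $(x,6T\pm h)$.

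For $j<N$ we apply \eqref{sd} with $h=h_j$ and $\ep=\kappa\varrho(h_j)^{1/10}$. This is allowed for large $T$, because $T^{-1/4}\le\varrho(h_j)\le2$. We have
\[
\sum_{j<N}\varrho(h_j)^{1/10}\le C,\qquad\sum_{j<N}h_j/T\le2\kappa,\qquad|d_\pm(h_N)|\le C\phi/\kappa .
\]
Hence $d_\pm(h_0)\ge-C\kappa M-C\kappa^{-5}\phi$. By \eqref{taylor} with $h=h_0$, and for $\kappa$ small enough,
\[
\|u_t(\cdot,6T)\|_{L^\infty}\le\tfrac1{12}\|u_t(\cdot,T)\|_{L^\infty}+C\phi_n(T).
\]
Since $\phi_n(T)\le6\phi_n(6T)$, iteration and \eqref{half} finish the proof.
\end{proof}

The rest of the section proves Proposition \ref{second}. We fix its parameters; note that $1\le h\le T/8$. We choose $\rho(\cdot,t_1)\le CT^{2n}$ with $\int\dist(x,x_0)\rho(x,t_1)\,dx\le CT^{-2}$.

\subsection{Averaging over a Time Window}
For $|k|\le h$ let $z^k(x,t)=u(x,t+k)-u(x,t)$. For $t\ge3T/2$ we have $|z^k|\le Mh$ and
\[
\cL z^k=-R^k,\qquad\theta|Dz^k|^2\le R^k\le C|Dz^k|^2,
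\]
where $R^k=H(x,Du+Dz^k)-H(x,Du)-b\cdot Dz^k$. Applying \eqref{dual} to $z^k$ and $(z^k)^2$ gives
\begin{equation}\label{zk}
\int_{3T/2}^{t_1}\int_{\T^n}|Dz^k|^2\rho\le CMh,\qquad\int_{3T/2}^{t_1}\int_{\T^n}|\sig Dz^k|^2\rho\le CM^2h^2 .
\end{equation}
By \eqref{adj},
\[
\frac d{dt}\int\rho\log\rho\,dx=\int\big(|\sig D\log\rho|^2-\Div b-\Div\Div A\big)\rho\,dx .
\]
The entropy is nonnegative, and it is at most $C\log T$ at time $t_1$. So Lemma \ref{hess} (iii) yields
\begin{equation}\label{fisher}
\int_T^{t_1}\int_{\T^n}|\sig D\log\rho|^2\rho\le CT.
\end{equation}

The next lemma replaces semiconcavity in $x$. Its proof adapts the usual coupling argument of stochastic control \cite{FS} to a merely Lipschitz $\sig$.

\begin{lem}\label{contact}
There are nonnegative functions $\Lambda$ and $\cE_k$, $|k|\le h$, on $\T^n\times[2T,4T]$ with $\iint\Lambda^2\rho\le CT$ and $\iint\cE_k\rho\le CMh\log T$ such that, for all $\xi\in\R^n$,
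\[
u(x+\xi,t+k)\le u(x,t+k)+Du(x,t)\cdot\xi+\Lambda(x,t)|\xi|^2+\cE_k(x,t).
\]
\end{lem}

\begin{proof}
With one Brownian motion $\mathsf B$, solve
\begin{align*}
dX_s&=-b(X_s,t-s)\,ds+\sqrt2\,\sig(X_s)\,d\mathsf B_s,&X_0&=x,\\
dY_s&=-b(X_s,t-s)\,ds-K\xi_s\,ds+\sqrt2\,\sig(Y_s)\,d\mathsf B_s,&Y_0&=x+\xi,
\end{align*}
where $\xi_s=Y_s-X_s$. For a large constant $K$, It\^o's formula gives $\mathrm E|\xi_s|^4\le e^{-4s}|\xi|^4$. Let $-\hat\cL$ be the generator of $(X_s,Y_s,t-s)$. On functions of $(x,t)$ alone, $\hat\cL=\cL$.

At a point $(x,y,t)$ write $\xi=y-x$, $p=Du(x,t)$, $P=Du(y,t+k)$ and $\tilde\sig=\sig(y)-\sig(x)$. Using (H1) and \eqref{Du}, with $H$, $D_xH$ evaluated at $(x,p)$ unless otherwise shown,
\begin{align*}
\hat\cL[u(y,t+k)]&=(b+K\xi)\cdot P-H(y,P)\le b\cdot p-H-D_xH\cdot\xi+Kp\cdot\xi+C|\xi|^2,\\
\hat\cL[u(x,t)]&=b\cdot p-H,\\
\hat\cL[p\cdot\xi]&=-D_xH\cdot\xi+Kp\cdot\xi+\tr\big((\xi\cdot DA-\sig\tilde\sig-\tilde\sig\sig)D^2u\big).
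\end{align*}
Now $\sig\tilde\sig+\tilde\sig\sig=A(y)-A(x)-\tilde\sig^2=\xi\cdot DA+O(|\xi|^2)$. Hence $Q=u(y,t+k)-u(x,t)-p\cdot\xi$ satisfies
\[
\hat\cL Q\le C(1+|D^2u(x,t)|)|\xi|^2,\qquad Q\le z^k(x,t)+C|\xi| .
\]
Apply It\^o's formula to $Q$ and to $z^k$ on $0\le s\le\log T$. By the Cauchy--Schwarz inequality and $C|\xi|/T\le|\xi|^2+CT^{-2}$, we obtain the claimed inequality with
\begin{align*}
\Lambda^2&=C\,\mathrm E\int_0^{\log T}e^{-2s}\big(1+|D^2u|^2\big)(X_s,t-s)\,ds,\\
\cE_k&=\mathrm E\int_0^{\log T}R^k(X_s,t-s)\,ds+CT^{-2}.
\end{align*}
If $x$ has law $\rho(\cdot,t)$, then $X_s$ has law $\rho(\cdot,t-s)$. So the integral bounds follow from Lemma \ref{hess} (ii) and \eqref{zk}.
\end{proof}

For $\tau\in[2T,3T]$, let $\bP$ be the probability measure $h^{-1}\rho\,dx\,dt$ on $\T^n\times[\tau,\tau+h]$, with expectation $\E$. Set
\[
W=u(\cdot,\tau+h)-u(\cdot,\tau),\qquad Z=|Dz^{\tau-t}|+|Dz^{\tau+h-t}|,\qquad q^2=\frac{Mh}T,\qquad\nu^2=\frac{M^2h^2}T .
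\]
Since $W=z^{\tau+h-t}(\cdot,t)-z^{\tau-t}(\cdot,t)$, the equations for $u(\cdot,\tau)$ and $u(\cdot,\tau+h)$ give
\begin{equation}\label{LW}
|DW|\le Z,\qquad|\cL W|\le2M+CZ^2 .
\end{equation}
Average over $\tau$, using \eqref{Dut}, \eqref{zk}, \eqref{fisher} and Lemmas \ref{hess} (ii) and \ref{contact}. We find one $\tau$, fixed from now on, for which
\begin{equation}\label{good}
\begin{gathered}
\E Z^2\le Cq^2,\qquad\E|\sig DW|^2\le C\nu^2,\qquad\E[\cE_{\tau-t}+\cE_{\tau+h-t}]\le Cq^2\log T,\\
\E\big[|D^2u|^2+|\sig D\log\rho|^2+T|Du_t|^2+\Lambda^2\big]\le C.
\end{gathered}
\end{equation}
The integrals $\int z^{\pm h}\rho\,dx$ are nonincreasing in $t$, and $z^h(\cdot,\tau)=W=-z^{-h}(\cdot,\tau+h)$. Thus
\[
\int(z^h+z^{-h})\rho(x,t_1)\,dx\le\cD:=\int W\big(\rho(x,\tau)-\rho(x,\tau+h)\big)\,dx=-h\,\E[\cL W].
\]
The left side is within $CT^{-2}$ of the numerator in \eqref{sd}. So it suffices to bound $\cD/h$ by the right side of \eqref{sd}.

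\subsection{Proof of Proposition \ref{second} for $n=1$}
Write $a=A$, $y=W'$ and $J=-\int_\tau^{\tau+h}V\rho\,dt$. Then $J'=\rho(\cdot,\tau+h)-\rho(\cdot,\tau)$, so $\osc J\le1$. For Lipschitz $\psi$ on $\T$,
\begin{equation}\label{flux}
\int\psi J\,dx=h\,\E[a\psi'-b\psi],\qquad\text{and}\qquad\cD=\int yJ\,dx .
\end{equation}
If $\min|J|\ge1/\ep$, take $\psi=|y|$. By \eqref{LW}, $\cD\le\int|y|\,dx\le\ep h\,\E|\cL W|\le C\ep Mh$, and we are done. So assume $|J|\le2/\ep$.

Put $K_1=\ep T/h$, $K_2=\ep T/(Mh^2)$, $y_0=\sqrt{M/K_1}$ and $O=\{|y|>y_0\}$. Note that $O\ne\T$. Let $\vartheta$ be the minimum of $1$ and the distance to $\T\setminus O$ for the length element $(K_1/a+K_2)|y|\,dx$. By \eqref{LW}, and since $M\le K_1y^2$ on $O$,
\[
|a(\vartheta y)'-b\vartheta y|\le3K_1y^2+K_2ay^2+CZ^2 .
\]
Hence \eqref{good} and \eqref{flux} give
\begin{equation}\label{1d}
\cD/h\le C(\ep+h/T)M+\frac2{\ep h}\int(1-\vartheta)|y|\,dx .
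\end{equation}

Let $\bar b(x)=\int_0^1H_p(x,u_x(x,\tau)+sy)\,ds$. Then $|ay'-\bar by|\le2M$, and $\int|\bar b'|\,dx\le C$ by Lemma \ref{hess} (i). Consider a component $I$ of $O$, and set $\beta_I=\int_I|\bar b'|\,dx$. At a maximum of $|y|$ in $I$ we have $|\bar b|\le2M/y_0$. Therefore $|y'|\le(4M/y_0+\beta_I)|y|/a$ on $I$.

The set $I'=I\cap\{\vartheta<1\}$ is covered by two arcs that start at the ends of $I$ and have length at most $1$ for the above length element. It follows that $|y|\le5y_0+\beta_I/K_1$ on $I'$, and $\int_{I'}|y|\le2/K_2$. Thus
\[
\int_{I'}|y|\,dx\le5y_0|I|+\min\Big\{\frac{\beta_I|I|}{K_1},\frac2{K_2}\Big\}\le5y_0|I|+\frac{\beta_I+|I|}{\sqrt{K_1K_2}} .
\]
Summing over $I$ and recalling that $\phi=1/T$, we get
\[
\int(1-\vartheta)|y|\,dx\le Cy_0+\frac C{\sqrt{K_1K_2}}\le\frac{Ch}\ep\sqrt{M\phi}\,\varrho(h).
\]
Insert this into \eqref{1d}. Since $\ep^{-2}\sqrt{M\phi}\,\varrho\le\ep M+\ep^{-5}\phi\varrho^2$ and $\varrho\le2$, \eqref{sd} follows. \qed

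\subsection{Sard Estimates}
We write $\eta(s)=\min\{1,(2-s)_+\}$.

\begin{lem}\label{plane}
Let $N\ge1$, and let $\zeta_0,\dots,\zeta_N\in\R^2$ satisfy $|\zeta_i-\zeta_j|^2\ge|i-j|$. Then their diameter is at least $c_0\sqrt N\log N$, for an absolute constant $c_0>0$.
\end{lem}

\begin{proof}
Let $d(x)=\min_j|x-\zeta_j|$ and $w(x)=\min_j(j+4|x-\zeta_j|^2)$. If $j$ attains the second minimum and $R=|x-\zeta_j|$, comparison with the nearest point gives $4R^2\le4d^2+(R+d)^2$. So $R^2\le3d^2$, and $|Dw|\le14d$ almost everywhere. Similarly $|w(x)-i|\le4|x-\zeta_i|^2$ for every $i$. Define
\[
\Omega_l(\omega)=\{d\le2^l,\ |w-\omega|\le4^l\},\qquad a_l=\inf_{0\le\omega\le N}4^{-l}|\Omega_l(\omega)| .
\]
Each $\Omega_0(\omega)$ contains a disc of radius $1/3$, so $a_0\ge1/3$.

Let $l<L$ and $4^L\le N$. The function $\psi=\eta(2^{-l}d)\,\eta(4^{-l}|w-\omega'|)$ equals $1$ on $\Omega_l(\omega')$, and $|D\psi|\le15\cdot4^{-l}d$. For $\omega'\in[0,N]$, the Sobolev inequality $\|\psi\|_{L^2}\le C\|D\psi\|_{L^1}$ gives
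\[
2^l\sqrt{a_l}\le C4^{-l}\int_{\{d\le2^{l+1},\ |w-\omega'|\le2\cdot4^l\}}d(x)\,dx .
\]
Fix $\omega\in[0,N]$, and integrate over those $\omega'\in[0,N]$ with $|\omega'-\omega|\le4^L/2$. We obtain
\[
4^L\sqrt{a_l}\le C\int_{\Omega_L(\omega)}2^{-l}d\,\mathbf 1_{\{d\le2^{l+1}\}}\,dx .
\]
The integrands sum over $l$ to at most $4$. Hence $\sum_{l<L}\sqrt{a_l}\le Ca_L$, and by induction $a_L\ge(L+1)^2/C$. Take $4^L\le N<4^{L+1}$. The diameter is at least $\sqrt N\ge2^L$, so $\Omega_L(\omega)$ lies in a disc of radius twice the diameter. The lemma follows.
\end{proof}

From now on $n\in\{2,3\}$, so $\phi\ge T^{-2/3}$ and $h\le T^{2/3}$. Set
\[
r=\frac{\ep M}q,\qquad\del=\frac M\ep\Big(1+\frac{h^2}T\Big).
\]
Our restrictions on the parameters imply
\begin{equation}\label{par}
r\ge T^{-1/2},\qquad\nu\le\del\le CT^{-1/15},\qquad\nu^2/\del\le\ep M,\qquad q^2\log T\le C\ep\del .
\end{equation}
Let $\cC$ be the closed set of $x\in\T^n$ for which there is $p$, with $|p|\le\sup_{t\ge1}|Du|$, such that
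\[
u(x+\xi,s)\le u(x,s)+p\cdot\xi+|\xi|^2/\ep+\del\qquad\text{for all }\xi\in\R^n,\ s\in\{\tau,\tau+h\}.
\]
By Lemma \ref{contact}, \eqref{good} and \eqref{par}, $\bP(x\notin\cC)\le C\ep$. Let $B$ be the set of $\omega\in\R$ for which
\[
E_\omega=\{x\in\cC:|W(x)-\omega|\le\del\}
\]
has a projection of measure at least $\ep^2r/10$ on one of the coordinate circles.

\begin{lem}[Few Critical Values]\label{few}
The $\del$-neighborhood of $B$ has measure at most $C\ep^{-4}h\phi\,\varrho(h)$.
\end{lem}

\begin{proof}
We use Minty's change of variables; compare the Sard theorem for differences of convex functions in \cite{PZ}. Let $x,x'\in\cC$ have the same $i$th coordinate and slopes $p,p'$. Represent them in $[0,1)^n$ and put $\xi=x'-x$. For both values of $s$,
\[
p'\cdot\xi-|\xi|^2/\ep-\del\le u(x',s)-u(x,s)\le p\cdot\xi+|\xi|^2/\ep+\del .
\]
Let $\zeta,\zeta'\in\R^{n-1}$ be $4x/\ep-p$ and $4x'/\ep-p'$ with the $i$th coordinate deleted. Then
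\begin{equation}\label{minty}
|W(x')-W(x)|\le(p-p')\cdot\xi+2|\xi|^2/\ep+2\del\le\frac\ep8|\zeta'-\zeta|^2+2\del .
\end{equation}

Take a maximal $8\del$-separated subset $\omega_1<\dots<\omega_N$ of $B$. Suppose that a hyperplane $\{x_i=\text{const}\}$ meets $N'$ of the sets $E_{\omega_j}$, and choose a point of the hyperplane in each. By \eqref{minty}, the corresponding points $\sqrt{\ep/\del}\,\zeta$ satisfy the separation hypothesis of Lemma \ref{plane}. They lie in a ball of radius $C(\ep\del)^{-1/2}$ in $\R^{n-1}$. By counting if $n=2$, and by Lemma \ref{plane} and \eqref{par} if $n=3$, we have $N'\le N_*$, where
\[
N_*=C(\ep\del)^{-1/2}\quad(n=2),\qquad N_*=C(\ep\del)^{-1}(\log T)^{-2}\quad(n=3).
\]
Integrating over the hyperplanes gives $N\ep^2r/10\le nN_*$. So the measure in question, divided by $h$, is at most $C\del N_*/(\ep^2rh)$. For $n=2$ this equals
\[
C\ep^{-4}\Big(\frac{1+h^2/T}{hT}\Big)^{1/2}\le C\ep^{-4}\phi\,\varrho(h).
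\]
For $n=3$ we use $(\log T)^{-2}=T\phi^2$ and $M\ge\phi$. It then equals
\[
C\ep^{-4}T\phi^2(MTh)^{-1/2}\le C\ep^{-4}\phi\sqrt{T\phi/h}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{second} for $n=2,3$}
Put
\[
\Theta=1+|D^2u|+|\sig D\log\rho|+\sqrt T|Du_t|+|DW|/q+2\ep^{-1/2}\mathbf 1_{\{x\notin\cC\}} .
\]
Then $\E\Theta^2\le C$. By \eqref{sq} and \eqref{adj},
\begin{equation}\label{theta}
|V-b|\le C|\sig|\Theta,\qquad|Db|+\sqrt T|b_t|\le C\Theta .
\end{equation}

\begin{lem}[Moving Points]\label{fast}
We have $\bP\big(|\sig|+|b|>r,\ W\notin B\big)\le C\ep$.
\end{lem}

\begin{proof}
We first note that $W(x)\in B$ if there are a $C^1$ curve $\gamma:[0,\ell]\to\R^n$ starting at $x$ and a vector $e$ with $\ep^2r/2\le|e|\ell\le1/2$ such that
\begin{equation}\label{arc}
\int_0^\ell|\dot\gamma-e|\le\frac{|e|\ell}{20},\qquad|\{s:\gamma(s)\notin\cC\}|\le\frac\ell4,\qquad\int_0^\ell|DW(\gamma)\cdot\dot\gamma|\le\del .
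\end{equation}
Indeed, choose $i$ with $|e_i|\ge|e|/\sqrt3$. The range of $\gamma_i$ has length between $(1/\sqrt3-1/20)|e|\ell$ and $1$. The times with $\gamma\notin\cC$ account for at most $(1/4+1/20)|e|\ell$ of it. What remains has measure at least $|e|\ell/5$ and lies in the projection of $E_{W(x)}$. Note also that the second condition in \eqref{arc} holds whenever $\int_0^\ell\Theta^2\le\ell/\ep$ along the curve.

\emph{Case 1: $|\sig(x)|\ge\ep r$.} Some column $\Sigma$ of $\sig$ has $|\Sigma(x)|\ge\ep r/2$. Let $\gamma_s$ be the flow of $\Sigma$, and put
\[
\rho^s(x,t)=\rho(\gamma_s(x),t)\det D\gamma_s(x),\qquad\underline\rho=\min_{0\le s\le\ep}\rho^s .
\]
Since $\partial_s\rho^s=\Div(\Sigma\rho)(\gamma_s)\det D\gamma_s$, we have $h^{-1}\iint(\rho-\underline\rho)\le C\ep\,\E\Theta\le C\ep$. With $F=\Theta^2+|\sig DW|^2/\nu^2$, a change of variables gives
\[
h^{-1}\iint\underline\rho\int_0^\ep F(\gamma_s(x),t)\,ds\,dx\,dt\le\ep\,\E F\le C\ep .
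\]
Hence $\int_0^\ep F(\gamma_s(x),t)\,ds\le1$ outside a set of probability $C\ep$, for each of the $n$ columns. Then \eqref{arc} holds with $\ell=\ep$ and $e=\Sigma(x)$. Indeed $|\dot\gamma-e|\le C\ep|e|$ by Gronwall's inequality, and $\int_0^\ep|DW\cdot\Sigma|\le\nu\le\del$.

\emph{Case 2: $|\sig(x)|<\ep r$ and $\beta:=|b(x,t)|\ge r/2$.} Let $\dot\gamma(s)=V(\gamma(s),t+s)$ with $\gamma(0)=x$. By \eqref{adj} this flow transports $\rho$. Apply the Hardy--Littlewood maximal inequality along each trajectory. Outside a set of probability $C\ep$ we then have $t+\ep\le\tau+h$ and $\int_0^\ell\Theta^2\le\ell/\ep$ for all $\ell\le\ep$.

Take $e=b(x,t)$ and $\ell=\ep r/(2\beta)\le\ep$. Then $\int_0^\ell\Theta\le\ell/\sqrt\ep\le\sqrt\ep$ and $\int_0^\ell\Theta^2\le1$. Let $\sig^*$ and $b^*$ be the maxima of $|\sig|$ and $|b-e|$ along the curve. By \eqref{theta},
\[
\sig^*\le\ep r+C(\beta+b^*)\ell+C\sqrt\ep\,\sig^*,\qquad b^*\le C\sqrt\ep\,(\beta+b^*+T^{-1/2})+C\sig^* .
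\]
Since $T^{-1/2}\le2\beta$ and $\ep$ is small, $\sig^*\le C\beta\ell$ and $b^*\le C\sqrt\ep\beta$. Consequently $\int_0^\ell|\dot\gamma-e|\le C\sqrt\ep\,\beta\ell$, and
\[
\int_0^\ell|DW||\dot\gamma|\le Cq\int_0^\ell(\beta\Theta+\sig^*\Theta^2)\le\frac{Cq\beta\ell}{\sqrt\ep}\le C\ep^{3/2}M\le\del .
\]
So \eqref{arc} holds again. The two cases cover $\{|\sig|+|b|>r\}$.
\end{proof}

Choose a smooth $\alpha:\R\to[0,1]$ that equals $1$ on $B$, is supported in its $\del$-neighborhood, and satisfies $|\alpha'|\le C/\del$. Let $\chi=\eta((|\sig|+|b|)/r)$. We split $\E[\cL W]$ into three parts.

First, let $g'=\alpha$. Then $\cL g(W)=\alpha(W)\cL W-\alpha'(W)|\sig DW|^2$, and $h|\E[\cL g(W)]|\le\osc g$ by \eqref{dual}. By Lemma \ref{few}, \eqref{good} and \eqref{par},
\[
|\E[\alpha(W)\cL W]|\le C\ep^{-4}\phi\,\varrho(h)+C\ep M .
\]
Second, let $\psi=(1-\alpha(W))\chi$. On the support of $\chi$ we have $|V|+|AD\chi|\le Cr\Theta$ by \eqref{theta}. Integration by parts in $x$ gives
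\[
|\E[\psi\,\cL W]|=|\E[(\psi V+AD\psi)\cdot DW]|\le Crq+C\nu^2/\del\le C\ep M .
\]
Third, by \eqref{LW}, \eqref{good} and Lemma \ref{fast},
\[
\E\big[(1-\alpha(W))(1-\chi)|\cL W|\big]\le C\ep M+CMh/T .
\]
Adding the three bounds proves \eqref{sd}. This completes the proofs of Proposition \ref{second} and Theorem \ref{main1}. \qed

\section{Optimality of the Rates}\label{sec4}
In this section $A=0$ and constants are absolute. For $n=1$, the function $u=\dist(x-t,\Z)^2/(2t+2)$ solves $u_t+\frac12u_x^2+u_x=0$, and $\cR(t)\ge1/(2t+2)$. Since variables may be added, it remains to treat $n=1+m$ with $m\in\{1,2,3\}$. We write $x=(x_1,y)\in\T\times\T^m$.

\subsection{Long Closed Curves}
Given a period $P$, put $\|s\|=\dist(s,P\Z)$.

\begin{lem}\label{curve}
Let $k\ge2$. Put $\kappa=k^{-2}$ if $m=2$, and $\kappa=1$ otherwise. There are an integer $P$ comparable to $2^{mk}$ and a smooth $P$-periodic curve $Y:\R\to\T^m$ with
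\begin{equation}\label{Y}
|Y^{(i)}|\le Cd\quad(1\le i\le4),\qquad|Y(s+j)-Y(s)|^2\ge d^2\max\{1,\kappa\|j\|\}\quad(j\in\Z\setminus P\Z).
\end{equation}
If $m=1$, then $d=1/P$. If $m=2,3$, then $d\sqrt P$ may be any number in $(0,1/C]$, and $Y$ lies in a ball of radius $Cd\sqrt P$ with arbitrary center.
\end{lem}

\begin{proof}
For $m=1$ take $P=2^k$ and $Y(s)=s/P$. For $m=2,3$ we stretch a Hilbert curve.

\emph{Step 1: the cycle.} The unit cubes of $[0,2^k]^m$ can be ordered so that consecutive ones share a face, each dyadic cube is traversed consecutively, and the first and last lie at the ends of a prescribed edge of $[0,2^k]^m$. This is the classical induction. In $[0,2]^m$, visit the subcubes with the lower corners listed below, and join consecutive listed vertices inside them:
\[
\begin{array}{c|l|l}
m&\text{subcubes}&\text{vertices}\\\hline
2&00,01,11,10&00,01,11,21,20\\
3&000,001,011,010,110,111,101,100&000,001,011,111,110,111,211,201,200
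\end{array}
\]
In the last step of the induction, replace the first and last vertices by $11$ if $m=2$, and by $101$ if $m=3$. This gives a Hamiltonian cycle of the grid $\{0,\dots,2^k-1\}^m$ that enters and leaves each proper dyadic cube once.

\emph{Step 2: stretching.} In each coordinate, give the step from $i-1$ to $i$ the length $g_l$, where $2^l$ is the largest power of $2$ dividing $i$. Here $g_l=1+2^l/k$ if $m=2$, and $g_l=8^{l/2}$ if $m=3$. These numbers increase with $l$, and
\[
g_l\ge1,\qquad\kappa2^{ml}\le g_l^2\le4\cdot2^{ml}.
\]
The stretched grid has side $\sum_{l<k}2^{k-l-1}g_l\le C2^{mk/2}$. A dyadic cube with $2^{ml}$ vertices becomes a box of generation $l$. The part of the stretched polygon inside it has length at most $\sum_{j<l}2^{m(l-j)}g_j\le C2^{ml}$.

Let two points of the polygon be at distance $\del$. We claim that they are joined along it by an arc of length at most $2\del+C\del^2/\kappa$, and of length at most $2\del$ if $\del<1/2$. Let $l<k$ be the least index with $g_l>2\del$, or $l=k$ if there is none. In each coordinate, the boxes of generation $l$ project to blocks separated by gaps longer than $2\del$. Outside the boxes the polygon consists of segments crossing one gap, with at most one segment between two given boxes.

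If the two points have a coordinate in the same gap, they lie on the same segment. Otherwise, in each coordinate exactly one block meets the interval between them. Both points are then within arclength $\del$ of the product of these blocks. That box is a single point if $l=0$. If $l\ge1$, then $2^{ml}\le Cg_{l-1}^2/\kappa\le C\del^2/\kappa$. This proves the claim.

\emph{Step 3: smoothing.} Let $P$ be the integer part of the length of the polygon, and parametrize it at constant speed with period $P$. The speed lies in $[1,2]$. By the claim, points whose parameters differ by $j\in\Z\setminus P\Z$ are at distance at least $\max\{1/2,\sqrt{\kappa\|j\|}/C\}$. Mollifying in the parameter at scale $1/100$ loses at most a factor $2$. Finally, dilate by a constant multiple of $d$.
\end{proof}

\subsection{The Hamiltonian and a Travelling Subsolution}
Let $\gamma(s)=(s,Y(s))$, and let $\Gamma\subset\T^{1+m}$ be its image. Put
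\[
r(x)=\min\{|y-Y(s)|:s\equiv x_1\bmod1\}.
\]
This is comparable to $\dist(x,\Gamma)$. Where $r<d/2$, the minimizing $s$ is unique modulo $P$ by \eqref{Y}. Let $\tilde r$ be a regularized distance to $\Gamma$ \cite[Chapter VI, Theorem 2]{St}: it is smooth off $\Gamma$, comparable to $r$, and $|D^i\tilde r|\le C\tilde r^{1-i}$ for $i=1,2$. Let $\chi$ be a smooth cutoff function of $r/d$, equal to $1$ for $r\le d/6$ and to $0$ for $r\ge d/3$. Define
\[
g=\chi\,Y'(s)\cdot(y-Y(s)),\qquad U=\chi r^2+(1-\chi)\tilde r^2,\qquad\mathsf b=(1,D_yg),
\]
\begin{equation}\label{Hex}
H(x,p)=\tfrac12|p-Dg|^2+\mathsf b\cdot(p-Dg)-U .
\end{equation}
By \eqref{Y}, $|\partial_{x_1}^iD_y^jg|\le Cd^{2-j}$ for $i+j\le3$. Also $\|U\|_{C^2}\le C$, and $U$ is comparable to $r^2$. Expanding \eqref{Hex}, we see that $H$ has the form in Theorem \ref{main2} with
\[
\beta=1-g_{x_1},\qquad V=U+g_{x_1}-\tfrac12g_{x_1}^2+\tfrac12|D_yg|^2,\qquad\|\beta\|_{C^2}+\|V\|_{C^2}\le C.
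\]
On $\Gamma$ we have $g=U=0$ and $\dot\gamma=\mathsf b$.

Fix a small absolute constant $\ep$. Set $\lambda=d\sqrt P$, $E=\ep\kappa d^2/8$, and
\[
\psi(x,t)=\min_{s\equiv x_1}\big\{E\|s-t\|+\ep|y-Y(s)|^2\big\},\qquad w=\min\big\{\psi,\ \ep(2\lambda-r)_+^2\big\}.
\]

\begin{lem}\label{sub}
The function $g+w-E^2t$ is a subsolution of \eqref{HJ}, and $w(\gamma(s),t)=E\|s-t\|$.
\end{lem}

\begin{proof}
By convexity it suffices to check that, almost everywhere,
\begin{equation}\label{subeq}
w_t+\mathsf b\cdot Dw+\tfrac12|Dw|^2\le U+E^2 .
\end{equation}
Let $s$ attain the minimum in $\psi$, let $s'$ attain the one in $r$, and put $R=|y-Y(s)|$. By \eqref{Y},
\[
\ep R^2\le\ep r^2+E\|s-s'\|\le\ep r^2+\tfrac\ep8(2R)^2 .
\]
So $R^2\le2r^2$. Since $D_yg(x_1,Y(s))=Y'(s)$ and $|D_y^2g|\le C$,
\[
\psi_t+\mathsf b\cdot D\psi=2\ep(y-Y(s))\cdot(D_yg-Y'(s))\le C\ep r^2,\qquad\tfrac12|D\psi|^2\le E^2+C\ep^2r^2 .
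\]
Thus \eqref{subeq} holds where $w=\psi$, if $\ep$ is small.

Next, $\psi\le\ep\lambda^2/16+\ep r^2$, so $w=\psi$ on $\{r\le\lambda/2\}$. In particular $w(\gamma(s),t)=E\|s-t\|$, because $R=0$ on $\Gamma$. Where $w\ne\psi$ we have $U\ge\lambda^2/C$. There the left side of \eqref{subeq} is at most $C\ep\lambda^2$, since $|\mathsf b\cdot Dr|\le Cd\le C\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
(i) Let $u_0=g+w(\cdot,0)$. Since $g$ is a subsolution, $u\ge g$. The Lagrangian is $\frac12|\dot x-\mathsf b|^2+U+Dg\cdot\dot x$, and it vanishes along $\gamma$. So the Lax--Oleinik formula gives $u(\gamma(t),t)\le0$, and therefore $c=0$. By Lemma \ref{sub}, for $t\le t_k:=P/(8E)$,
\[
u(\gamma(t),t+P/2)-u(\gamma(t),t)\ge EP/2-E^2(t+P/2)\ge EP/4 .
\]
Hence $\cR(t)\ge E/2$ for $t\le t_k$.

If $m=1$, then $E$ is of order $P^{-2}$ and $t_k$ of order $P^3$. If $m=2,3$, we fix $\lambda$ to be a small constant; then $E$ is of order $\kappa/P$ and $t_k$ of order $P^2/\kappa$. In each case $E$ is comparable to $\phi_{1+m}(t_k)$. Since $t_k\to\infty$ and $t_{k+1}\le Ct_k$, (i) follows.

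(ii) Let $m\in\{2,3\}$. Choose cutoffs $0\le\zeta_j(y)\le1$ supported in disjoint balls of $\T^m$, each equal to $1$ on a smaller ball. Choose $\mu_j>0$ with $\mu_j\|\zeta_j\|_{C^2}\le2^{-j}$. In the $j$th small ball perform the construction above, with an integer $k_j$ to be chosen. Take $\lambda=\lambda_j$ independent of $k_j$, and so small that $\zeta_j=1$ on $\{r\le3\lambda_j\}$. Call the resulting objects $H_j,g_j,w_j,\gamma_j,E_j,P_j$, and set
\begin{gather*}
H=\tfrac12|p|^2+\sum_j\zeta_j(y)\Big(\mu_j^2H_j(x,p/\mu_j)-\tfrac12|p|^2\Big),\\
G=\sum_j\mu_jg_j,\qquad u_0=G+\sum_j\mu_jw_j(\cdot,0).
\end{gather*}
Then $H$ has the required form with $\beta,V\in C^2$, and $u_0$ is Lipschitz. The function $G$ is a subsolution, because $H(x,DG)=-\sum_j\zeta_j\mu_j^2U_j$ almost everywhere. By Lemma \ref{sub}, so is each function
\[
G+\mu_jw_j(x,\mu_jt)-\mu_j^2E_j^2t ,
\]
and all of these lie below $u_0$ at $t=0$. Also $u(\gamma_j(\mu_jt),t)\le0$ as before. So $c=0$, and the argument for (i) gives
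\[
\cR(T_j)\ge\mu_j^2E_j/2\ge c_j\phi_{1+m}(T_j),\qquad T_j=\frac{P_j}{8\mu_jE_j}.
\]
Here $c_j>0$ does not depend on $k_j$, and $T_j\to\infty$ as $k_j\to\infty$. Choose $k_j$ so large that $T_j\ge j$ and $\omega(T_j)\le c_j/j$. \qed

\begin{rem}\label{norate}
There is no rate in \eqref{conv} itself, even for $n=1$, $A=0$ and smooth data. Let $u_0=0$ and $H=\frac12p^2-V$, where $V\ge0$ vanishes only at $0$. Then $c=0$, $u(x,t)\le tV(x)$, and $v(x)=\min\{\int_0^x\sqrt{2V},\int_x^1\sqrt{2V}\}$. Fix a smooth $V_0\ge0$ that vanishes exactly at $0$ and at the points $x_j=2^{-j}$, $j\ge1$. If $V\ge V_0$, then $v(x_j)\ge b_j>0$, where $b_j$ depends only on $V_0$. Given $\omega(t)\to0$, pick $t_j\ge j$ with $\omega(t_j)\le b_j/2$. Obtain $V$ by adding to $V_0$ small bumps with $0<V(x_j)\le b_j/(2t_j)$. Then $\|u(\cdot,t_j)-v\|_{L^\infty}\ge\omega(t_j)$ for all $j$.
\end{rem}

\begin{thebibliography}{99}
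\bibitem{BS} G. Barles, P. E. Souganidis, \emph{On the large time behavior of solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. 31 (2000), 925--939.
\bibitem{BS2} G. Barles, P. E. Souganidis, \emph{Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations}, SIAM J. Math. Anal. 32 (2001), 1311--1323.
\bibitem{Ba} S. M. Bates, \emph{Toward a precise smoothness hypothesis in Sard's theorem}, Proc. Amer. Math. Soc. 117 (1993), 279--283.
\bibitem{BeS} A. S. Besicovitch, I. J. Schoenberg, \emph{On Jordan arcs and Lipschitz classes of functions defined on them}, Acta Math. 106 (1961), 113--136.
\bibitem{CGMT} F. Cagnetti, D. Gomes, H. Mitake, H. V. Tran, \emph{A new method for large time behavior of degenerate viscous Hamilton--Jacobi equations with convex Hamiltonians}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 183--200; arXiv:1212.4694.
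\bibitem{CZ} Q. Chen, Z.-X. Zhu, \emph{Hyperbolic periodic orbits and optimal $1/t$ convergence of the Lax--Oleinik semigroup}, arXiv:2611.03505.
\bibitem{CG} M. Cirant, A. Goffi, \emph{Convergence rates for the vanishing viscosity approximation of Hamilton--Jacobi equations: the convex case}, preprint, 2025.
\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{DS} A. Davini, A. Siconolfi, \emph{A generalized dynamical approach to the large time behavior of solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. 38 (2006), 478--502.
\bibitem{Ev} L. C. Evans, \emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE}, Arch. Ration. Mech. Anal. 197 (2010), 1053--1088.
\bibitem{F} A. Fathi, \emph{Sur la convergence du semi-groupe de Lax--Oleinik}, C. R. Acad. Sci. Paris S\'er. I 327 (1998), 267--270.
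\bibitem{FFR} A. Fathi, A. Figalli, L. Rifford, \emph{On the Hausdorff dimension of the Mather quotient}, Comm. Pure Appl. Math. 62 (2009), 445--500.
\bibitem{FS} W. H. Fleming, H. M. Soner, \emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed., Springer, 2006.
\bibitem{GMT} D. A. Gomes, H. Mitake, H. V. Tran, \emph{The large time profile for Hamilton--Jacobi--Bellman equations}, arXiv:2006.04785.
\bibitem{ISM} R. Iturriaga, H. S\'anchez-Morgado, \emph{Hyperbolicity and exponential convergence of the Lax--Oleinik semigroup}, J. Differential Equations 246 (2009), 1744--1753.
\bibitem{LN} O. Ley, V. D. Nguyen, \emph{Large time behavior for some nonlinear degenerate parabolic equations}, J. Math. Pures Appl. 102 (2014), 293--314.
\bibitem{Ma} J. N. Mather, \emph{Examples of Aubry sets}, Ergodic Theory Dynam. Systems 24 (2004), 1667--1723.
\bibitem{NR} G. Namah, J.-M. Roquejoffre, \emph{Remarks on the long time behaviour of the solutions of Hamilton--Jacobi equations}, Comm. Partial Differential Equations 24 (1999), 883--893.
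\bibitem{PZ} D. Pavlica, L. Zaj\'i\v cek, \emph{Morse--Sard theorem for d.c.\ functions and mappings on $\R^2$}, Indiana Univ. Math. J. 55 (2006), 1195--1207.
\bibitem{Qi} J. Qi, \emph{Convergence rates for vanishing viscosity approximations of possibly degenerate viscous Hamilton--Jacobi equations}, arXiv:2607.05186.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{WY} K. Wang, J. Yan, \emph{The rate of convergence of new Lax--Oleinik type operators for time-periodic positive definite Lagrangian systems}, arXiv:1109.3327.
\bibitem{Wh} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.
\end{thebibliography}

\end{document}
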